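\documentclass[12pt]{article}
\title{Symplectic resolutions of nilpotent orbits\\
and the Chevalley involution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Rque}[Thm]{Remark}
\newtheorem{Exam}[Thm]{Example}

\def\g{{\mathfrak g}}
\def\h{{\mathfrak h}}
\def\p{{\mathfrak p}}
\def\m{{\mathfrak m}}
\def\kk{{\mathfrak k}}
\def\cO{{\mathcal O}}
\def\bO{\bar{\mathcal O}}
\def\Ad{\mathrm{Ad}}
\def\ad{\mathrm{ad}}
\def\Amp{\overline{\mathrm{Amp}}}
\def\Mov{\overline{\mathrm{Mov}}}

\begin{document}
\maketitle

\section{Introduction}

Let $\cO$ be a nilpotent orbit in a complex simple Lie algebra $\g$ with
adjoint group $G$, and suppose that its closure has a Springer resolution
$$T^*(G/P_0)\to\bO .$$
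Namikawa [Na 2, Theorem 4.1], extending his work [Na 1] on the classical
types, found all symplectic resolutions of $\bO$. They are the varieties
$Y_P:=T^*(G/P)$, where $P$ runs through an equivalence class defined by
marked Dynkin diagrams. Their nef cones fill out the movable cone, and
they are linked by Mukai flops of types $A$, $D$, $E_{6,I}$ and
$E_{6,II}$. In this paper we give a short proof of this theorem
(Theorem 4.1 below).

The difficulty is to show that a wall of a nef cone which does not come
from one of these flops is divisorial. In [Na 2] this is checked for each
maximal parabolic subgroup of each simple group, using the closure
ordering of orbits, results of Kraft and Procesi, Springer's
correspondence and the tables of Alvis. Fu [Fu 2] gave another proof of
the connectedness by flops, based on Hirai's type-by-type classification
of polarizations. The earlier proof closest to ours is that of
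[Na 4, Theorem 3.5.4], which grew out of [Na 3] and covers
$\mathbf{Q}$-factorial terminalizations as well. It needs no
classification of small Springer maps. Instead, it deforms $Y_P$ and the
normalization of $\bO$ over the center of a Levi subalgebra, determines
all $\mathbf{Q}$-factorial terminalizations of the total space, and
returns to the central fiber with the help of the normalizer of the Levi
subgroup.

We shall use neither tables of orbits nor deformations. They are replaced
by the following observation (Proposition 2.2). Suppose that $Y_P\to\bO$
is birational and that $P$ is conjugate to its opposite. Let $x\in\cO$
lie in the nil-radical $n(\p)$. Any semisimple $s$ commuting with $x$ is
sent to $-s$ by an automorphism preserving $n(\p)$, so $s$ has trace zero
on $n(\p)$. A power of the determinant of $P$ on $n(\p)$ therefore
descends to a function on $\cO\cap n(\p)$, and this function detects an
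exceptional divisor.

Two further steps of [Na 2] become unnecessary. We do not examine the
Mukai flops one by one: the birationality of their Springer maps is
inherited from $Y_{P_0}$, and their smallness follows from the position
of the nef cones. And a line segment in the movable cone takes the place
of the termination of flops. Fu's theorem [Fu 1] that every symplectic
resolution of $\bO$ is a Springer resolution is not used either.

Several ingredients are borrowed. The relation between the Chevalley
involution and dual diagrams was pointed out in [Na 3, \S 1], and
Lemma 2.1 is a form of a known property of this involution
(cf.\ [H-S, Theorem 1.4]). Characters of the stabilizer of $x$ were used
to study divisors on $\cO$ in [Fu 1, \S 2], and their relation to relative
invariants is classical [S-K]. The product structure in Proposition 3.1
is that of [Na 2, Proposition 4.4] and [Fu 2, \S 5]. Lemmas 4.2 and 4.3
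are standard, and are also used in [Na 2]. We include proofs of these
lemmas and propositions.

\medskip
{\bf Notation}. We call a proper birational morphism {\em divisorial} if
it contracts a divisor, and {\em small} if it does not. Resolutions are
projective, as in [Na 1] and [Na 3]; Remark 4.5 removes this assumption.
Since $\bO$ is affine, a line bundle on a resolution is relatively
{\em movable} when its base locus has codimension at least $2$. The closed
convex cones generated by the relatively ample and the relatively movable
classes are written $\Amp$ and $\Mov$.

\section{Nilpotent orbits and the Chevalley involution}

Let $P\neq G$ be a parabolic subgroup with Lie algebra $\p$. As $P$ is
the normalizer of $\p$, we may view $G/P$ as the set of conjugates of
$\p$. Then
$$Y_P=G\times^P n(\p)=\{(\p_1,y)\in G/P\times\g\ ;\ y\in n(\p_1)\},$$
and the Springer map $\mu_P$ is the second projection. It is projective,
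$G$-equivariant and generically finite, and $\mu_P^{-1}(0)=G/P$. Its image
is the closure of the Richardson orbit $\cO$ of $P$, and $\cO\cap n(\p)$ is
open and dense in $n(\p)$. When $\mu_P$ has degree $1$, it is a symplectic
resolution of $\bO$, called a Springer resolution. By equivariance,
$\deg\mu_P=1$ if and only if
\begin{equation}\label{unique}
\text{each $x\in\cO$ lies in the nil-radical of exactly one conjugate
of $\p$.}
\end{equation}
We write $P^-$ for a parabolic subgroup opposite to $P$, and $\p^-$ for its
Lie algebra. Its conjugacy class depends only on that of $P$.

We need three textbook facts on a complex semisimple Lie algebra.
\begin{itemize}
\item Every Cartan subalgebra is acted on by $-1$ by some automorphism,
called a Chevalley involution [Hu, 14.3].
\item Every nilpotent $x\neq 0$ belongs to an $\mathfrak{sl}_2$-triple
$(x,h,y)$ (Jacobson--Morozov, [C-M, 3.3]).
\item Two $\mathfrak{sl}_2$-triples with the same $h$ are conjugate under
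the adjoint group (Mal'cev, [C-M, 3.4]).
\end{itemize}

\begin{Lem}
Let $x\in\g$ be nilpotent and non-zero, and let $s\in\g$ be semisimple
with $[s,x]=0$. Then $\g$ has an automorphism $\tau$ such that
$$\tau(x)=x,\qquad \tau(s)=-s,$$
and such that $\tau(\p)$ is conjugate to $\p^-$ for every parabolic
subalgebra $\p$.
\end{Lem}

\begin{proof}
The centralizer of $s$ is reductive, and its derived algebra $\m$ contains
$x$. Take a triple $(x,h,y)$ in $\m$, a Cartan subalgebra $\h$ of $\g$
containing $s$ and $h$, and a Chevalley involution $\theta$ for $\h$. Since
$\theta(s)=-s$, we have $\theta(\m)=\m$. Now $(\theta x,-h,\theta y)$ and
$(y,-h,x)$ are triples in $\m$. So $\theta x$ is conjugate to $y$ under the
connected subgroup of $G$ with Lie algebra $\m$. Also $y$ is conjugate to
$x$ under this subgroup, since this holds in $\mathfrak{sl}_2$. Hence there
is $g\in G$ fixing $s$ with $\Ad_g(\theta x)=x$. Put $\tau=\Ad_g\circ\theta$.

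As $\theta$ exchanges the root spaces $\g_\beta$ and $\g_{-\beta}$, it takes
each parabolic subalgebra containing $\h$ to an opposite one. Every
parabolic subalgebra is conjugate to one containing $\h$, so the last
assertion follows.
\end{proof}

\begin{Prop}
Assume that $\mu_P:Y_P\to\bO$ has degree $1$.

(i) $\mu_{P^-}$ is also a Springer resolution of $\bO$.

(ii) If $P^-$ is conjugate to $P$, then $\mu_P$ is divisorial.
\end{Prop}

\begin{proof}
Fix $x\in\cO\cap n(\p)$.

(i): Apply Lemma 2.1 with $s=0$. The automorphism $\tau$ preserves $\cO$,
and it transforms $\mu_P$ into $\mu_{P^-}$.

(ii): By (\ref{unique}), $\Ad_g(x)\in n(\p)$ holds only for $g\in P$. So the
stabilizer $G_x$ is contained in $P$, and $\cO\cap n(\p)\cong P/G_x$.
Consider the character
$$\chi(p)=\det\bigl(\Ad_p|_{n(\p)}\bigr),\qquad p\in P .$$
It has infinite order, because its weight is the sum of the roots of
$n(\p)$.

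We claim that $d\chi$ vanishes on $\g_x=\mathrm{Lie}(G_x)$. This algebra is
closed under the Jordan decomposition, and a nilpotent element has trace
zero. So it suffices to consider a semisimple $s\in\g_x$. Take $\tau$ as
in Lemma 2.1. By assumption $\tau(\p)$ is conjugate to $\p$, and its
nil-radical contains $\tau(x)=x$. Thus $\tau(\p)=\p$ by (\ref{unique}), and
$$\mathrm{tr}\bigl(\ad\,s|_{n(\p)}\bigr)
=\mathrm{tr}\bigl(\ad\,\tau(s)|_{n(\p)}\bigr)
=-\mathrm{tr}\bigl(\ad\,s|_{n(\p)}\bigr).$$
This proves the claim.

Since $G_x$ has finitely many components, some power $\chi^m$ with $m>0$ is
trivial on $G_x$. Then
$$f(\Ad_p(x)):=\chi(p)^m$$
is a non-constant regular function without zeros on $\cO\cap n(\p)$. If
$n(\p)\setminus\cO$ had codimension at least $2$ in $n(\p)$, both $f$ and
$1/f$ would extend to polynomials, and $f$ would be constant. Therefore
$$\mu_P^{-1}(\bO\setminus\cO)=G\times^P(n(\p)\setminus\cO)$$
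contains a divisor of $Y_P$. This divisor is contracted. Indeed, $\bO$
consists of finitely many orbits, all of even dimension, so
$\bO\setminus\cO$ has codimension at least $2$.
\end{proof}

\begin{Exam}
If $G/P$ is the Grassmannian of $k$-planes in $\mathbf{C}^{2k}$, then
$n(\p)$ is the space of $k\times k$ matrices, and $f$ is a scalar multiple
of a power of the determinant. The hypothesis on the degree is needed
in (ii). For $\g=\mathfrak{sp}(2n)$ with $n\geq 2$ and
$G/P=\mathbf{P}^{2n-1}$, the group $P^-$ is conjugate to $P$, but $\mu_P$
has degree $2$ and contracts only the zero section.
\end{Exam}

\section{Marked Dynkin diagrams and their duals}

Fix a Borel subgroup and a maximal torus in it, and identify the set
$\Delta$ of simple roots with the vertices of the Dynkin diagram. For a
set $I\subset\Delta$ of {\em marked} vertices, let $P_I$ be the standard
parabolic subgroup whose Levi factor has simple roots $\Delta\setminus I$.
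Each conjugacy class of parabolic subgroups contains exactly one $P_I$.

Let $w_0$ be the longest element of the Weyl group. Then $-w_0$ permutes
$\Delta$, and $P_I^-$ is conjugate to $P_{-w_0(I)}$. We call $-w_0(\alpha)$
the {\em dual} of the vertex $\alpha$. The pairs of distinct dual vertices
in connected diagrams are the following [Bo, Planches I--IX].
$$\begin{array}{c|l|l}
\text{type}&\text{diagram}&\text{dual vertices}\\ \hline
A&A_{n-1}&\alpha_k,\ \alpha_{n-k}\quad(k<n/2)\\
D&D_n\quad(n\geq 5\text{ odd})&\alpha_{n-1},\ \alpha_n\\
E_{6,I}&E_6&\alpha_1,\ \alpha_6\\
E_{6,II}&E_6&\alpha_3,\ \alpha_5
\end{array}$$
This is the list of dual marked diagrams in [Na 2, Proposition 3.3]. The
flop formed by the Springer maps of the two maximal parabolic subgroups in
such a pair is the {\em Mukai flop} of the indicated type
[Na 2, Example 3.5]. The table serves only to match our terminology with
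that of [Na 2]. Whenever one of these pairs occurs below, we shall prove
that it gives a flop.

\begin{Def}
Let $P=P_I$ and $\alpha\in I$, and put $J=I\setminus\{\alpha\}$. Let
$\Delta_\alpha$ be the connected component of $\Delta\setminus J$ containing
$\alpha$, and let $\alpha'$ be the dual of $\alpha$ in the diagram
$\Delta_\alpha$. Put
$$\bar P=P_J,\qquad P'=P_{J\cup\{\alpha'\}} .$$
If $\alpha'\neq\alpha$, we call $P'$ {\em adjacent} to $P$. Adjacency
generates an equivalence relation $\sim$ on the conjugacy classes of
parabolic subgroups. By the table, it is the relation of
[Na 2, Definition 1].
\end{Def}

Keep this notation. Let $\kk$ be the simple ideal with diagram
$\Delta_\alpha$ in the Levi factor of $\bar\p$, and let $K$ be its adjoint
group. Let $Q,Q'\subset K$ be the maximal parabolic subgroups marked at
$\alpha$ and $\alpha'$. Their Lie algebras are $\p\cap\kk$ and $\p'\cap\kk$,
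and $Q'$ is conjugate to $Q^-$. The projections of $G/P$ and $G/P'$ to
$G/\bar P$ induce projective morphisms
$$\nu:Y_P\to G/\bar P\times\g,\qquad \nu':Y_{P'}\to G/\bar P\times\g .$$

\begin{Prop}
Assume that $\mu_P$ is a Springer resolution of $\bO$.

(i) $\mu_Q$ and $\mu_{Q'}$ are Springer resolutions of the same orbit closure
$\bO_K\subset\kk$. The maps $\nu$ and $\nu'$ have the same image $X$. Locally
over $G/\bar P$, the diagram $Y_P\to X\leftarrow Y_{P'}$ is the product of
$$T^*(K/Q)\to\bO_K\leftarrow T^*(K/Q')$$
with a smooth variety.

(ii) $\mu_{P'}$ is a Springer resolution of $\bO$.

(iii) If $\alpha'=\alpha$, then $\nu:Y_P\to X$ is divisorial.
\end{Prop}

\begin{proof}
The fiber of $G/P\to G/\bar P$ over $\bar\p$ consists of the
$\bar P$-conjugates $\p_1$ of $\p$. It is identified with $K/Q$ by
$\p_1\mapsto\p_1\cap\kk$, and
$$n(\p_1)=n(\p_1\cap\kk)\oplus n(\bar\p).$$
Hence, over the point $\bar\p$, the map $\nu$ is
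$$\mu_Q\times\mathrm{id}:\ T^*(K/Q)\times n(\bar\p)\to\kk\oplus n(\bar\p).$$
Likewise $\nu'$ is $\mu_{Q'}\times\mathrm{id}$ there. Now $G/\bar P$ is covered
by open sets $U$ on which $G\to G/\bar P$ has a section. Translation by the
section identifies $\nu$ and $\nu'$ over $U$, simultaneously, with
$\mathrm{id}_U\times\mu_Q\times\mathrm{id}$ and
$\mathrm{id}_U\times\mu_{Q'}\times\mathrm{id}$.

The birational map $\mu_P$ factors as $Y_P\to X:=\mathrm{Im}(\nu)\to\bO$, so
both factors are birational. In particular $\deg\mu_Q=1$, and
Proposition 2.2 applies to $Q\subset K$. Its two parts give (i) and (iii).
By (i), $\nu':Y_{P'}\to X$ is birational, and composing with $X\to\bO$
gives (ii).
\end{proof}

\section{Main Theorem}

\begin{Thm}[Namikawa]
Let $\cO$ be a nilpotent orbit of a complex simple Lie algebra, and let
$\mu_{P_0}:Y_{P_0}\to\bO$ be a Springer resolution.

(i) The symplectic resolutions of $\bO$ are exactly the maps
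$\mu_P:Y_P\to\bO$ with $P\sim P_0$.

(ii) For each such $P$, the cone $\Amp(Y_P/\bO)$ is simplicial.

(iii) $\Mov(Y_{P_0}/\bO)=\bigcup_{P\sim P_0}\Amp(Y_P/\bO)$.

(iv) The contraction defined by a codimension $1$ face of $\Amp(Y_P/\bO)$ is
small if this face is shared with another of these cones, and is
divisorial otherwise.

(v) Any two of the $Y_P$ with $P\sim P_0$ are joined by a chain of flops, each
of which is a locally trivial family of Mukai flops of type $A$, $D$,
$E_{6,I}$ or $E_{6,II}$.
\end{Thm}

We may assume that $\cO\neq\{0\}$. By Proposition 3.1, (ii), every
$P\sim P_0$ gives a Springer resolution of $\bO$. The next lemma describes
its nef cone, which we denote by $A_P:=\Amp(Y_P/\bO)$.

Let $P=P_I$. The group $\mathrm{Pic}(Y_P)=\mathrm{Pic}(G/P)$ has a basis of
globally generated line bundles $L_\beta$ $(\beta\in I)$, where $L_\beta$ is
pulled back from the ample generator on $G/P_{\{\beta\}}$. The Schubert
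curves $C_\beta\subset G/P=\mu_P^{-1}(0)$ form the dual basis.

\begin{Lem}
We have $N^1(Y_P/\bO)=\mathrm{Pic}(Y_P)\otimes\mathbf{R}$, and $A_P$ is the
simplicial cone spanned by the $L_\beta$. For $\alpha\in I$, the contraction
of the face
$$F_\alpha=\{D\in A_P\ ;\ (D.C_\alpha)=0\}$$
is the Stein factorization of the map $\nu$ of \S 3. Every curve contracted
by $\nu$ is numerically a positive multiple of $C_\alpha$.
\end{Lem}

\begin{proof}
The coefficients of $D=\sum a_\beta L_\beta$ are its degrees on the curves
$C_\beta$, which are contracted by $\mu_P$. This gives the first equality,
and shows that all $a_\beta$ are positive if $D$ is relatively ample.
Conversely, if all $a_\beta$ are positive, then $D$ is ample on $G/P$. It is
then relatively ample on the closed subvariety $Y_P$ of $G/P\times\bO$.

In the same way, a class in the relative interior of $F_\alpha$ is the
pull-back by $\nu$ of a relatively ample class on
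$X\subset G/\bar P\times\bO$. Finally, a curve contracted by $\nu$ has degree
$0$ on $L_\beta$ for $\beta\neq\alpha$, and hence positive degree on
$L_\alpha$.
\end{proof}

\begin{Lem}
Let $Z$ and $Z'$ be symplectic resolutions of $\bO$, and let
$\phi:Z\dashrightarrow Z'$ be the birational map over $\bO$.

(i) $\phi$ is an open immersion on its domain of definition, and is an
isomorphism in codimension $1$. Thus it identifies line bundles on $Z$ and
$Z'$, together with their sections.

(ii) If the open ample cones of $Z$ and $Z'$ meet, then $\phi$ is an
isomorphism. If moreover $Z=Y_{P_1}$ and $Z'=Y_{P_2}$, then $P_1$ and $P_2$
are conjugate.
\end{Lem}

\begin{proof}
(i): By properness, $\phi$ is defined outside a set of codimension at least
$2$. Where it is defined, it preserves the symplectic forms, so it is
\'etale. Being birational, it is an open immersion there. The same holds
for $\phi^{-1}$.

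(ii): Some line bundle is ample on both, so $Z$ and $Z'$ are Proj of the same
section ring. In the second case $\phi$ is $G$-equivariant, since it is so
over $\cO$. Hence the fibers $G/P_1$ and $G/P_2$ over $0$ are isomorphic
$G$-varieties.
\end{proof}

By (i), we may regard all cones as lying in $N^1(Y_{P_0}/\bO)$, and the ample
cone of every symplectic resolution is contained in
$$M:=\Mov(Y_{P_0}/\bO).$$
By (ii), the cones $A_P$ of non-conjugate subgroups have disjoint interiors.

\begin{Prop}
Let $P=P_I\sim P_0$ and $\alpha\in I$, and use the notation of \S 3.

(i) If $\alpha'=\alpha$, then $\nu$ is divisorial and $(D.C_\alpha)\geq 0$ for
all $D\in M$. No other cone $A_{P_1}$ has $F_\alpha$ as a face.

(ii) If $\alpha'\neq\alpha$, then $A_P$ and $A_{P'}$ share the face $F_\alpha$
and lie on opposite sides of it. The maps $\nu$ and $\nu'$ are small, and
$Y_P\to X\leftarrow Y_{P'}$ is a flop.
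\end{Prop}

\begin{proof}
First note that, in either case,
\begin{equation}\label{half}
\text{if $\nu$ is divisorial, then $(D.C_\alpha)\geq 0$ for all $D\in M$.}
\end{equation}
Indeed, a contracted divisor is covered by contracted curves. So the base
locus of a movable line bundle cannot contain all of these curves, and each
of them is numerically a positive multiple of $C_\alpha$.

(i): The first sentence follows from Proposition 3.1, (iii) and
(\ref{half}). Another cone with face $F_\alpha$ would then lie on the same
side of $F_\alpha$ as $A_P$, and the two interiors would meet.

(ii): By Proposition 3.1, (i), the map $Y_P\dashrightarrow Y_{P'}$ commutes
with the projections to $G/\bar P$. It therefore identifies the line bundles
$L_\beta$ $(\beta\in J)$ on the two varieties. So $F_\alpha$ is also the face
of $A_{P'}$ which defines $\nu'$. Since $P$ and $P'$ are not conjugate, their
cones have disjoint interiors, and must lie on opposite sides of $F_\alpha$.
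Both cones are contained in $M$. Hence (\ref{half}), applied to $\nu$ and to
$\nu'$, shows that neither map is divisorial. As the linear forms
$C_\alpha$ and $C_{\alpha'}$ are negative multiples of each other, the diagram
is a flop.
\end{proof}

\begin{proof}[Proof of Theorem 4.1]
Statement (ii) is contained in Lemma 4.2. Statement (iv) follows from
Lemma 4.2 and Proposition 4.4. Statement (v) follows from
Proposition 4.4, (ii) and Proposition 3.1, (i).

For (iii), put $\Sigma=\bigcup_{P\sim P_0}A_P$. This is a finite union of
closed cones, and $\Sigma\subset M$. Suppose that $b\in M\setminus\Sigma$.
Each face of codimension at least $2$ of one of the $A_P$ spans, together
with $b$, a proper linear subspace. Choose $a\in A_{P_0}$ outside these
finitely many subspaces. Then the segment $[a,b]$ meets no such face.

Let $c$ be the point of $[a,b]\cap\Sigma$ nearest to $b$, say $c\in A_P$. The
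segment leaves $A_P$ at $c$. So $c$ lies in the relative interior of a face
$F_\alpha$, and $(b.C_\alpha)<0$. Since $b\in M$, Proposition 4.4, (i) shows
that $\alpha'\neq\alpha$. But then $A_P\cup A_{P'}$ is a neighborhood of $c$ by
Proposition 4.4, (ii), contrary to the choice of $c$. This proves (iii).

It remains to prove the converse half of (i). The open ample cone of a
symplectic resolution $Z$ is a non-empty open subset of $M=\Sigma$. So it
meets the interior of some $A_P$ with $P\sim P_0$, and $Z\cong Y_P$ over $\bO$
by Lemma 4.3, (ii).
\end{proof}

\begin{Rque}
Statement (i) remains true for a symplectic resolution $\pi:Z\to\bO$ which is
only assumed to be proper. Such a resolution is projective by [Fu 1]. Here
is a direct deduction from (iii). Note that Lemma 4.3, (i) used only
properness.

Take an affine open set $U\subset Z$ containing a point $z$ with $\pi(z)=0$,
and let $f_0=1,f_1,\dots,f_r$ generate $\mathbf{C}[U]$. Let $D$ be the
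smallest divisor on $Z$ with $D+\mathrm{div}(f_i)\geq 0$ for all $i$. It is
movable and disjoint from $U$. By (iii) and Lemma 4.2, its transform on some
$Y_P$ with $P\sim P_0$ is globally generated. Let $\Gamma\subset Y_P\times Z$
be the closure of the graph of $\phi:Y_P\dashrightarrow Z$, and choose
$(y,z)\in\Gamma$; then $y\in G/P$. Let $f$ be a section of $D$, viewed as a
rational function, which generates the line bundle at $y$. Then all $f_i/f$,
including $1/f$, are regular at $y$. Since $f$ is regular at $z$, we see on
$\Gamma$ that $1/f$ does not vanish at $y$. So all $f_i$ are regular at $y$,
that is, $\phi$ is defined at $y$.

The linear functions on $\g$ define Hamiltonian vector fields on $Z$ which
lift the adjoint action. They are complete because $\pi$ is proper. Thus
each one-parameter subgroup of $G$ acts holomorphically on $Y_P\times Z$ and
preserves $\Gamma$. By Zariski's main theorem, the indeterminacy locus of
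$\phi$ is the set over which $\Gamma\to Y_P$ has fibers of positive
dimension. This closed set is therefore $G$-stable. It misses $y$, and so
misses $G/P$. Its image in $\bO$ is closed, $G$-stable and does not contain
$0$, hence is empty. So $\phi$ is a proper open immersion, that is, an
isomorphism.
\end{Rque}

\end{document}
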